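\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\sv}{\sigma v_{\gamma\gamma}}
\newcommand{\Ls}{\Lambda_\star}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A general bound on X-ray lines from self-interacting dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mambrini and Toma showed that, in a model with one heavy mediator, the cross section for dark matter annihilation into two photons is fixed by the self-interaction cross section and a free scale $\Lambda$. We replace their relation by an inequality with no free scale. It holds for weakly or strongly coupled dark sectors that interact feebly with photons through a spin-0 operator, with any number of mediators heavier than $3/2$ times the dark matter mass. The proof combines a dispersive sum rule with the cooling of horizontal branch stars. For $\sigma/m\le1~\mathrm{cm^2/g}$ in clusters, velocity-independent annihilation obeys $\sv\le2.4\times10^{-37}~\mathrm{cm^3/s}$ at 3.5 keV and $\sv\le1.2\times10^{-35}~\mathrm{cm^3/s}$ at 20 keV. These values lie below X-ray limits by more than two orders of magnitude and by about one, respectively. Explicit models reach each term of the bound within a factor of 70. A much brighter line is possible only if the annihilation is concentrated in a narrow set of velocities.
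\end{abstract}

\section{Introduction}

Dark matter has so far been seen only through gravity. Two observations could reveal its other interactions: a photon line from its annihilation, and the imprint of its self-scattering on halos. Both drew attention a decade ago, after reports of a 3.5 keV line \cite{line} and of a displaced halo in Abell 3827 \cite{abell}. Later searches have not confirmed the line \cite{noline}, but the question behind these claims remains. How bright can a line be for a given self-interaction?

Mambrini and Toma \cite{MT} answered it in the model of Ref.~\cite{DHM}. There a pseudo-Goldstone boson of mass $m$ interacts through a heavy radial mode $\phi$, which couples to photons as $\phi F_{\mu\nu}F^{\mu\nu}/\Lambda$. They obtained
\begin{equation}
\sv=\frac{4\sqrt2}{\sqrt\pi}\,\frac{m^{3/2}}{\Lambda^2}\sqrt{\frac{\sigma}{m}},
\label{MT}
\end{equation}
where $\sigma$ is the self-interaction cross section. This relation belongs to one Lagrangian: an extra quartic coupling would change $\sigma$ and leave the line untouched. It also places no limit on the line, since $\Lambda$ is free.

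Two kinds of limits are available today. X-ray telescopes reach about $10^{-34}~\mathrm{cm^3/s}$ in the 3--20 keV band, whatever the model \cite{nustar}. Stellar cooling through $\gamma\gamma\to\mathrm{DM\,DM}$ goes much further for a contact operator, as shown by Cox, Dolan and Hiskens \cite{Cox} (see also \cite{eft} for effective descriptions of keV lines). Stars, however, produce relativistic pairs, while halos probe the amplitude very close to threshold. Once the dark sector has structure near threshold, the stellar limit no longer controls the line. We give an explicit example in Section~\ref{opt}.

We show that the self-interaction supplies the missing information. A state that enhances the line at threshold also makes the self-scattering amplitude vary with velocity, and unitarity prevents different states from cancelling in this variation. This leads to the sum rule~(\ref{sumrule}) and to the bound~(\ref{main}), which is our main result.

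Links between annihilation and self-scattering are known near an $s$-wave resonance \cite{BH}, and through the Omn\`es representation \cite{KKP}, which needs the phase shift at all energies. Here only one cross section, averaged over a halo, is needed. Dispersion relations have also been used to bound the self-interaction itself \cite{CWZ}. Our tools are borrowed: the joint positivity of amplitudes, form factors and spectral densities \cite{KKPen}, the outer functions of hadronic form factor bounds \cite{okubo}, and a classical property of the Cauchy transform \cite{clark}. To our knowledge, the sum rule and the bound on the line are new.

Section 2 states the assumptions and proves the bound. Section 3 collects the observational input, and Section 4 draws the consequences. The Appendix covers Majorana dark matter and the stellar emissivity.

\section{The framework}

\subsection{General dark sector}
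\label{hyp}

The dark matter is a real spin-0 particle $a$ of mass $m\le20$ keV, odd under a $Z_2$ symmetry. It interacts with light through
\begin{equation}
\mathcal L=\mathcal O\,F_{\mu\nu}F^{\mu\nu},
\label{portal}
\end{equation}
where $\mathcal O$ is any Hermitian, $Z_2$-even scalar operator of the dark sector. The dimension-5 and dimension-6 couplings of Ref.~\cite{MT} are special cases.

Three functions enter the argument. They are the forward $aa\to aa$ amplitude $M(s)$, the form factor $A(s)=\langle0|\mathcal O|aa\rangle$, and the K\"all\'en--Lehmann density $\rho(s)$ of $\mathcal O$. We normalize $\rho$ so that $\mathcal O=\phi/\Lambda$ gives $\rho=\delta(s-m_\phi^2)/\Lambda^2$ for a free field. The squared annihilation amplitude, summed over polarizations, is $8s^2|A|^2$. With $\beta=\sqrt{1-4m^2/s}$,
\begin{equation}
\sv=\frac{s|A|^2}{2\pi},\qquad
\rho\ge\rho_2\equiv\frac{\beta|A|^2}{32\pi^2},
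\label{basic}
\end{equation}
where $\rho_2$ is the contribution of $aa$ states.

Let $T=8.6$ keV be the core temperature of a horizontal branch (HB) star. We make four assumptions.
\begin{enumerate}
\item[(i)] The dark sector is unitary, and $a$ is its lightest particle. Any $Z_2$-even particle has mass at least $3m/2$.
\item[(ii)] The usual analyticity holds. $M$ obeys the twice-subtracted forward dispersion relation. $A$ is real analytic and polynomially bounded, with only the poles and the right-hand cut required by unitarity.
\item[(iii)] The coupling (\ref{portal}) can be treated at leading order, and dark states produced in an HB star escape.
\item[(iv)] For $s>s_c\equiv(90T)^2$ one has $s^2\rho_2\le(1+s/\Lambda_0^2)^n$, with $\Lambda_0=1$ GeV and $n=100$.
\end{enumerate}
No expansion is made in the dark couplings. Assumption (iv) is very weak. The quantity $s^2\rho_2$ is the $s$-wave probability for $aa\to\gamma\gamma$, so unitarity alone bounds it by 1. The extra factor lets an effective operator grow beyond its cutoff.

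In Section~\ref{HB} we show that HB stars require
\begin{equation}
\int ds\,w(s)\rho(s)\le\frac1{\Ls^2},\qquad
w=\begin{cases}1,&x\le5,\\ (x/5)^5e^{5-x},&x\ge5,\end{cases}
\label{star}
\end{equation}
where $x=\sqrt s/T$ and $\Ls=3.03\times10^{10}$ GeV.

For the halo, we define the relative velocity by $s=4m^2+m^2v^2$. Brackets $\langle\cdot\rangle$ denote the average over any probability density $p(v^2)$ supported in $v\le0.03$. The only property of $p$ that we need is its width $v_h$, defined by
\begin{equation}
v_h^{-2}=\sup p(v^2).
\end{equation}
We drop relative corrections of order $v^2$, and two others identified below. Together they change the final bound by less than 1\%.

\subsection{The self-interaction process}

The optical theorem gives $\im M=s\beta\sigma_{\rm tot}$. We define
\begin{equation}
\sigma(v)=\max\Big(\sigma_{\rm tot},\ \frac{|M|^2}{32\pi s}\Big).
\label{sigma}
\end{equation}
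For isotropic elastic scattering the two entries coincide, and $\sigma$ is the ordinary self-interaction cross section.

By crossing, $M$ depends only on $y=s(s-4m^2)$. Subtracting at $y_0=-4m^4$, its dispersion relation reads
\begin{equation}
M(y)=M(y_0)+\int d\mu(y')\Big[\frac1{y'-y}-\frac1{y'-y_0}\Big],
\qquad d\mu=\frac1\pi\im M\,dy'.
\label{disp}
\end{equation}
Poles below threshold appear as delta functions in $\im M$. By (i) the whole spectrum lies in $s\ge9m^2/4$, where $dy/ds>0$. The measure $\mu$ is therefore positive.

For $f\in L^2(\mu)$ of compact support, let $C_f(z)=\int f\,d\mu/(y'-z)$. We claim that, for every $\tau>0$,
\begin{equation}
\int_{-\infty}^{\infty}dy\,\frac{|C_f(y+i0)|^2}{|M(y+i0)+i\tau|^2}\le\frac\pi\tau\,\|f\|^2,
\qquad \|f\|^2=\int|f|^2d\mu .
\label{clark}
\end{equation}
This is a form of a known property of the normalized Cauchy transform \cite{clark}, and the proof is short. For $z,z'$ in the upper half-plane, set
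\[
B=\frac{M-i\tau}{M+i\tau},\qquad
e_z(y')=\frac1{(y'-z)(M(z)+i\tau)},\qquad
S(z,z')=\frac{i}{2\pi(z-\bar z')}.
\]
Here $S$ is the reproducing kernel of the Hardy space $H^2$, whose squared norm is $\int|\psi|^2dy$. Equation~(\ref{disp}) gives
\[
\int e_z\overline{e_{z'}}\,d\mu
=\frac{M(z)-\overline{M(z')}}{(z-\bar z')\,(M(z)+i\tau)\,(\overline{M(z')}-i\tau)}
=\frac\pi\tau\big[1-B(z)\overline{B(z')}\big]S(z,z').
\]
Put $\psi(z)=C_f(z)/(M(z)+i\tau)=\int fe_z\,d\mu$. Apply the Cauchy--Schwarz inequality and discard the positive kernel $B\overline BS$. For all finite sets of points $z_j$ and coefficients $c_j$ this yields
\[
\Big|\sum_jc_j\psi(z_j)\Big|^2\le\frac\pi\tau\|f\|^2\sum_{j,k}c_j\bar c_kS(z_j,z_k).
\]
By the Riesz representation theorem, $\psi$ belongs to $H^2$ and its squared norm is at most $\pi\|f\|^2/\tau$. This is Eq.~(\ref{clark}). It is an equality when $\mu$ consists of a single pole.

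\subsection{Monochromatic photons}

Unitarity writes $\pi\rho$, $\im M$ and $\im A$ as sums over the same intermediate states $X$, with the same weight $\frac12(2\pi)^4\delta^4(P-P_X)$. The summands are $|\langle0|\mathcal O|X\rangle|^2$, $|\mathcal M_{aa\to X}|^2$ and the product of these two amplitudes. Hence
\begin{equation}
(\im A)^2\le\pi\rho\,\im M,
\label{CS}
\end{equation}
and the same holds for the residues of the poles.

We shall bound the contribution of light states to $A$ with Eqs.~(\ref{clark}) and (\ref{CS}), and that of heavy states with Eq.~(\ref{basic}). The two are separated at
\begin{equation}
s_1=4m^2+b^2,\qquad b=\min\big(3T/2,\ \sqrt{14}\,m\big).
\label{b}
\end{equation}
Note that $s_1\le18m^2$ and $s_1\le25T^2$.

\paragraph{A damped dispersion relation.}
A star says nothing about states much heavier than $T$, so we first suppress them. For $s\ge s_1$ let
\[
W(s)=w\big(\min(s,s_c)\big)\Big(1+\frac{s-s_1}{\Lambda_0^2}\Big)^{-n},
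\qquad L(k)=-\ln W(s_1+k^2)\ge0,
\]
and define the outer function
\begin{equation}
h(s)=\exp\Big[-\frac r\pi\int_0^\infty\frac{L(k)\,dk}{k^2+r^2}\Big],\qquad r=\sqrt{s_1-s}.
\end{equation}
It is analytic off $[s_1,\infty)$, satisfies $|h|\le1$, and is positive for real $s<s_1$. On the cut, $|h|^2=W$.

In the halo $r\le b$, so that $h^{-2}\le e^{\ell b}$ with $\ell=\frac2\pi\int L\,dk/k^2=\frac2\pi\int dL/k$. On the range where $w$ varies, $k\ge T\sqrt{x^2-25}$. Therefore
\begin{align}
\ell&\le\frac2{\pi T}\int_5^{90}\frac{(1-5/x)\,dx}{\sqrt{x^2-25}}+\frac{2n}{\Lambda_0}\nonumber\\
&=\frac2{\pi T}\Big(\operatorname{arcosh}18-\arccos\frac1{18}\Big)+\frac{2n}{\Lambda_0}
\simeq\frac{1.318}{T}<\frac4{3T}.
\label{ell}
\end{align}

By (iv), $s\,hA$ is bounded on the cut above $s_c$. By (ii) and the Phragm\'en--Lindel\"of principle, it is then bounded at large $|s|$ in every direction. So $hA$ needs no subtraction, however many $A$ itself requires:
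\begin{equation}
hA=A_L+A_H,\qquad
A_L=\frac1\pi\int_{s'<s_1}\frac{h\im A}{s'-s}\,ds',\qquad
A_H=\frac1\pi\int_{s_1}^\infty\frac{\im(hA)}{s'-s}\,ds'.
\label{split}
\end{equation}

Let $Z_L=\int_{s<s_1}\rho\,ds$ and $Z_H=\int_{s_1}^\infty W\rho_2\,ds$. By (iv), the region $s>s_c$ contributes to $Z_H$ at most
\[
\Big(1+\frac{s_1}{\Lambda_0^2}\Big)^n\,\frac{w(s_c)}{s_c}<4\times10^{-25}~\mathrm{GeV^{-2}}<\frac{4\times10^{-4}}{\Ls^2},
\]
which we drop. Since $w=1$ below $s_1$, and $W\le w$ up to $s_c$, Eq.~(\ref{star}) gives
\begin{equation}
Z_L+Z_H\le\Ls^{-2}.
\label{budget}
\end{equation}

\paragraph{Heavy states.}
On the cut $|hA|^2=32\pi^2W\rho_2/\beta$. For $s$ in the halo, the Cauchy--Schwarz inequality gives
\begin{equation}
|A_H|^2\le32Z_H\int_{s_1}^\infty\frac{ds'}{\beta(s')\,(s'-4m^2)^2}
=\frac{16Z_H}{3m^2}\Big[\Big(1+\frac{4m^2}{b^2}\Big)^{3/2}-1\Big].
\label{heavy}
\end{equation}

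\paragraph{Light states.}
The identity $1/(s'-s)=(s'+m^2v^2)/(y'-y)$ shows that
\[
A_L=C_f+m^2v^2\,C_{f/s'},\qquad
f=\frac{s'\,h\im A}{(2s'-4m^2)\im M}\,\theta(s_1-s').
\]
Since $\|f/s'\|\le4\|f\|/(9m^2)$, the second term is a correction of order $v^2$ in Eq.~(\ref{clark}). From Eq.~(\ref{CS}) and $h\le1$,
\[
\|f\|^2\le\int_{s'<s_1}\frac{s'^2\rho\,ds'}{2s'-4m^2}\le\frac{81}8\,m^2Z_L .
\]
In the last step we used that $s'^2/(2s'-4m^2)$ is convex, and equals $81m^2/8$ at both $s'=9m^2/4$ and $s'=18m^2$. Above threshold $dy\ge4m^2ds$, so Eq.~(\ref{clark}) becomes the sum rule
\begin{equation}
\int_{\rm halo}ds\,\frac{|A_L|^2}{|M+i\tau|^2}\le\frac{81\pi}{32}\,\frac{Z_L}{\tau}.
\label{sumrule}
\end{equation}
Light states can thus give a large annihilation amplitude only where the self-scattering amplitude is large too.

For a reference cross section $\bar\sigma$, choose $\tau^2=128\pi m^2\bar\sigma$. Equation~(\ref{sigma}) then implies
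\begin{equation}
|M+i\tau|^2=\tau^2+|M|^2+2\tau\im M\le\tau^2\Big(1+\frac{\sigma(v)}{\bar\sigma}\Big).
\label{den}
\end{equation}
Here we dropped the term in $\im M$. Its relative size is at most $2v\sqrt{m^2\bar\sigma/32\pi}$, which is below 0.2\% for all $\bar\sigma/m\le10^9~\mathrm{cm^2/g}$. We restrict $\bar\sigma$ to this range.

The halo density in the variable $s$ is at most $1/(m^2v_h^2)$. If $\langle\sigma\rangle\le\bar\sigma$, it follows that
\begin{equation}
\langle|A_L|\rangle^2\le\Big\langle\frac{|A_L|^2}{|M+i\tau|^2}\Big\rangle\big\langle|M+i\tau|^2\big\rangle
\le\frac{81\pi}{16}\,\frac{\tau Z_L}{m^2v_h^2}.
\label{light}
\end{equation}
Equations (\ref{sumrule}) and (\ref{den}) give the same upper bound for $\langle|A_L|^2\,\mathbf 1_{\sigma\le\bar\sigma}\rangle$, with no condition on $\langle\sigma\rangle$.

\paragraph{The bound.}
In the halo $\sv=2m^2|A|^2/\pi$. After multiplication by $2m^2/\pi$, the right-hand sides of Eqs.~(\ref{heavy}) and (\ref{light}) become $c_HZ_H$ and $c_LZ_L$, with
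\begin{equation}
c_H=\frac{32}{3\pi}\Big[\Big(1+\frac{4m^2}{b^2}\Big)^{3/2}-1\Big],\qquad
c_L=81\sqrt{2\pi}\,\frac{m^{3/2}}{v_h^2}\sqrt{\frac{\bar\sigma}m}.
\end{equation}
We apply the triangle inequality to Eq.~(\ref{split}), in $L^1$ or in $L^2$ of the halo distribution. We then use
\[
\big(\sqrt{c_HZ_H}+\sqrt{c_LZ_L}\big)^2\le(c_H+c_L)(Z_H+Z_L),
\]
together with Eqs.~(\ref{ell}) and (\ref{budget}). This proves the following.

\medskip\noindent
\textbf{Main result.} \emph{Assume (i)--(iv) and Eq.~(\ref{star}). With $b$ given by Eq.~(\ref{b}), let}
\begin{equation}
\boxed{\ \mathcal B=\frac{e^{4b/3T}}{\Ls^2}\left\{\frac{32}{3\pi}\Big[\Big(1+\frac{4m^2}{b^2}\Big)^{3/2}-1\Big]
+81\sqrt{2\pi}\,\frac{m^{3/2}}{v_h^2}\sqrt{\frac{\bar\sigma}m}\right\}.\ }
\label{main}
\end{equation}
\begin{enumerate}
\item[(a)] \emph{If $\langle\sigma\rangle\le\bar\sigma$, then $\langle\sqrt{\sv}\,\rangle^2\le\mathcal B$. In particular, a velocity-independent annihilation cross section obeys $\sv\le\mathcal B$.}
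\item[(b)] \emph{The velocities at which $\sigma(v)\le\bar\sigma$ contribute at most $\mathcal B$ to $\langle\sv\rangle$. In particular, if $\sigma(v)\le\bar\sigma$ throughout the halo, then $\langle\sv\rangle\le\mathcal B$ for any velocity dependence of the annihilation.}
\end{enumerate}

The second term of $\mathcal B$ depends on $m$ and $\sigma/m$ exactly as Eq.~(\ref{MT}) does. That scaling therefore survives in the whole class of theories, with the free scale $\Lambda$ replaced by the measured scale $\Ls$.

\subsection{A remark on optimality}
\label{opt}

Three examples show that no ingredient of Eq.~(\ref{main}) can be removed. We use a Maxwellian halo with one-dimensional dispersion $u$, whose tail beyond $v=0.03$ is negligible:
\begin{equation}
p(v^2)=\frac{v\,e^{-v^2/4u^2}}{4\sqrt\pi\,u^3},\qquad v_h=(8\pi e)^{1/4}u,\qquad \operatorname{Var}(v^2)=24u^4.
\label{maxwell}
\end{equation}

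\emph{The first term.} Take $a$ free and $\mathcal O\propto a^2$, so that $\sigma=0$ and $A$ is constant. Since $\int w\,ds\simeq77.1\,T^2$, saturating Eq.~(\ref{star}) gives $\sv\ge2.6\,m^2/(T^2\Ls^2)$. The first term of $\mathcal B$ exceeds this value by a factor that grows from 28 at 3.5 keV to 60 at 20 keV.

\emph{The second term.} Take $\mathcal O=\phi/\Lambda$ and the interaction $-\frac12g\phi a^2-\frac1{4!}\lambda a^4$. Let $m_\phi^2=4m^2+D$, with $m^2v^2\ll D\ll m^2$. At tree level,
\begin{equation}
\sv=\frac{2m^2g^2}{\pi\Lambda^2D^2},\qquad M=\text{const}+\frac{g^2m^2v^2}{D^2}.
\label{example}
\end{equation}
Set $\Lambda=\Ls$, and choose $\lambda$ so that $\langle M\rangle=0$. For $\bar\sigma=\langle\sigma\rangle$ one finds $\tau=0.593\,g^2m^2v_h^2/D^2$, and hence $\sv=1.074\,\tau/(v_h^2\Ls^2)$. The second term of $\mathcal B$ is at most $\frac{81}8e^2\tau/(v_h^2\Ls^2)$, which is 70 times this value. The factor $1/v_h^2$, absent from Eq.~(\ref{MT}), is therefore necessary.

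\emph{The self-interaction.} In the same model take $m=3.5$ keV, $g=m$, $D=10^{-3}m^2$, a small $\lambda$ and $\Lambda=2\Ls$. The HB limit is satisfied. Yet Eq.~(\ref{example}) gives $\sv=2\times10^{-33}~\mathrm{cm^3/s}$ at low velocity, above the X-ray limits. Stellar cooling alone thus cannot improve on the telescopes in this class of theories. The model is excluded by its self-interaction, $\sigma/m\sim10^{16}~\mathrm{cm^2/g}$.

\section{The measurements}

\subsection{Self-interacting dark matter}

Mergers, halo shapes and core densities of clusters give $\sigma/m\lesssim1~\mathrm{cm^2/g}$ or less \cite{sidm}. We take the scattering to be isotropic at halo velocities, as in Ref.~\cite{MT}, since (i) leaves no long-range force. We adopt $\bar\sigma/m=1~\mathrm{cm^2/g}$ and $v_h=10^{-2}$, which corresponds to $u\simeq1040$ km/s.

Some observables weight $\sigma(v)$ by positive powers of $v$. Such a weight can be absorbed in $p$, where it increases $v_h$ and strengthens the bound. For the Milky Way we use $v_h=1.5\times10^{-3}$, or $u\simeq160$ km/s.

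\subsection{Horizontal branch stars}
\label{HB}

Consider a free scalar of mass $xT$ with the coupling $\frac14g_\gamma\phi F_{\mu\nu}F^{\mu\nu}$. Write its energy loss rate per unit volume as $g_\gamma^2T^7R(x)/4\pi$. The rate is the same for a pseudo-scalar.

At leading order in Eq.~(\ref{portal}), the loss is linear in the two-point function of $\mathcal O$. That function is a superposition of free ones with weight $\rho$, as in stellar bounds on unparticles \cite{unp}. The loss into the whole dark sector is thus
\begin{equation}
Q=\frac{4T^7}{\pi}\int ds\,\rho(s)\,R(\sqrt s/T).
\label{Q}
\end{equation}

We use the standard one-zone description of the core, with density $10^4~\mathrm{g/cm^3}$ and screening scale $\kappa^2=10T^2$. For these conditions $R(0)\simeq0.98$ \cite{raffelt}. Star counts in globular clusters require $g_\gamma<g_{\rm HB}=0.66\times10^{-10}~\mathrm{GeV^{-1}}$ for a massless particle, at 95\% C.L.\ \cite{ayala}. The allowed loss is therefore $Q\le g_{\rm HB}^2T^7/4\pi$.

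In the Appendix we show that $R\ge w/4$ for every mass. Equation~(\ref{star}) follows with $\Ls=2/g_{\rm HB}$, that is,
\begin{equation}
\Ls^{-2}=1.09\times10^{-21}~\mathrm{GeV^{-2}}=1.27\times10^{-38}~\mathrm{cm^3/s}.
\end{equation}
Our limits scale as $g_{\rm HB}^2$ and share the usual uncertainties of stellar cooling arguments.

As a check, insert a constant $A$ and the photon-fusion part of $R$ into Eq.~(\ref{Q}). The loss reaches $10~\mathrm{erg\,g^{-1}s^{-1}}$ at $A\simeq4\times10^{-6}~\mathrm{GeV^{-2}}$. This reproduces the HB limit on the contact operator in Ref.~\cite{Cox}.

\subsection{X-ray line searches}

NuSTAR limits on velocity-independent annihilation in the 3--20 keV band are at best of order $10^{-34}~\mathrm{cm^3/s}$ \cite{nustar}. Searches for decay lines lead to a similar figure. A lifetime limit $t\sim10^{29}$ s \cite{xmm} corresponds to $\sv\sim m/(\rho_{\rm DM}t)\sim10^{-34}~\mathrm{cm^3/s}$, for $m=3.5$ keV and $\rho_{\rm DM}=0.4~\mathrm{GeV/cm^3}$. Present XRISM limits on decay lines are comparable to the earlier ones \cite{xrism}. We use only this order of magnitude in the comparisons below.

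\section{The results}

\subsection{Combining stars and self-interaction}

Table~\ref{tab} evaluates Eq.~(\ref{main}). For velocity-independent annihilation, statement (a) can be applied in clusters, and the result then holds in every halo. This is the case treated by the X-ray searches. The bound is stronger than their limits by more than two orders of magnitude at 3.5 keV, and by about one at 20 keV.

The last column uses statement (b). It allows any velocity dependence of the annihilation, provided $\sigma(v)/m\le1~\mathrm{cm^2/g}$ at Galactic velocities. Neither column depends on how the dark matter was produced.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\hline
$m$ [keV]&$e^{4b/3T}$&$c_H$&$c_L$&$\mathcal B$, clusters&$\mathcal B$, Milky Way\\
\hline
1&1.79&1.55&0.14&$3.9\times10^{-38}$&$1.8\times10^{-37}$\\
3.5&7.39&1.61&0.90&$2.4\times10^{-37}$&$4.0\times10^{-36}$\\
5&7.39&3.48&1.54&$4.8\times10^{-37}$&$6.9\times10^{-36}$\\
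10&7.39&17.9&4.34&$2.2\times10^{-36}$&$2.1\times10^{-35}$\\
20&7.39&114&12.3&$1.2\times10^{-35}$&$6.3\times10^{-35}$\\
\hline
\end{tabular}
\caption{The bound (\ref{main}) in $\mathrm{cm^3/s}$, rounded up, for $\bar\sigma/m=1~\mathrm{cm^2/g}$. The listed $c_L$ is for clusters. It is 44.4 times larger in the Milky Way.}
\label{tab}
\end{table}

\subsection{The 3.5 keV line}

According to Ref.~\cite{MT}, the Perseus signal requires $\langle\sv\rangle\ge2\times10^{-33}J_{\rm astro}^{-1}~\mathrm{cm^3/s}$. The factor $J_{\rm astro}$, taken between 1 and 100, accounts for the halo profile. This cross section exceeds our bound by a factor $8\times10^3/J_{\rm astro}$. Conversely, solving Eq.~(\ref{main}) for $\bar\sigma$ shows that velocity-independent annihilation at this rate requires
\begin{equation}
\frac{\langle\sigma\rangle}{m}\ge\frac{5\times10^8}{J_{\rm astro}^2}~\mathrm{cm^2/g}.
\end{equation}
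No dark sector obeying (i)--(iv) can therefore combine such a line with $\sigma/m\sim0.1$--$1~\mathrm{cm^2/g}$.

In the model of Ref.~\cite{MT} itself, the argument is simpler. For $m_\phi\ge300$ keV, $|A|$ grows with $s$ wherever $w$ is appreciable. Using $\beta\ge\beta^2$, one finds $\int w\beta\,ds\ge73T^2$ at $m=3.5$ keV. Equations (\ref{basic}), (\ref{star}) and (\ref{MT}) then give
\begin{equation}
\sv\le\frac{64\pi m^2}{73T^2\Ls^2}\simeq6\times10^{-39}~\mathrm{cm^3/s},\qquad
\Lambda\ge5\times10^7~\mathrm{GeV}\,\Big(\frac{\sigma/m}{1~\mathrm{cm^2/g}}\Big)^{1/4}.
\end{equation}
This closes the window $\Lambda\simeq10$--$1000$ TeV. The process responsible is pair emission through an off-shell mediator, which was neglected in Ref.~\cite{MT}. This special case is essentially the contact limit of Ref.~\cite{Cox}. What Eq.~(\ref{main}) adds is that further mediators, bound states or strong dynamics obeying (i)--(iv) cannot restore a velocity-independent signal.

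\subsection{Detection prospects}

The bound also says what a future detection would mean. Suppose that a halo has $\langle\sigma\rangle\le\bar\sigma$ and shows a line with $\langle\sv\rangle=N\mathcal B$, where $N\ge2$. Apply statement (b) with $\bar\sigma$ replaced by $N^2\bar\sigma/4$. For $\bar\sigma/m=1~\mathrm{cm^2/g}$, this stays within our range of $\bar\sigma$ up to $N=6\times10^4$.

The replacement multiplies $\mathcal B$ by at most $N/2$. At least half of the signal must then come from velocities with $\sigma(v)>N^2\bar\sigma/4$. By Markov's inequality, these velocities account for a fraction at most $4/N^2$ of all pairs. For a cluster line at 3.5 keV with $\langle\sv\rangle=10^{-34}~\mathrm{cm^3/s}$, the fraction is below $3\times10^{-5}$.

This exception does occur, for a narrow Breit--Wigner resonance inside the halo velocity range \cite{BW}. Equations (\ref{basic}) and (\ref{maxwell}) give
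\begin{equation}
\langle\sv\rangle=\frac{32\sqrt\pi}{u^3}\int ds\,\rho_2\,e^{-v^2/4u^2}\le\frac{32\sqrt\pi}{u^3\Ls^2},
\end{equation}
which is about $2\times10^{-29}~\mathrm{cm^3/s}$ in clusters. A resonance at $v\lesssim u$ that decays mainly into $aa$ comes close to this value. To lie in the halo range at all, its mass must equal $2m$ to about one part in $10^4$.

\section*{Conclusion}

We have extended the correlation between X-ray lines and self-interaction from one model to a class of dark sectors with arbitrary internal couplings, and removed its free scale. Stars limit the total strength with which dark states couple to photons. The self-interaction limits how much of that strength can act at threshold. Together they give Eq.~(\ref{main}), whose two terms are each optimal within a factor of 70 between 3.5 and 20 keV.

For velocity-independent annihilation, the bound is stronger than X-ray limits throughout this range. At 3.5 keV it lies two to four orders of magnitude below the cross section needed for the Perseus line.

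The proof does not cover mediators lighter than $3m/2$, couplings to a single photon, dark states trapped in stars, or cascades such as that of Ref.~\cite{brdar}. For a pure contact operator, the dedicated limits of Ref.~\cite{Cox} remain stronger.

\section*{Appendix}

\subsection*{Majorana dark matter with a pseudo-scalar operator}

Let $\chi$ be a Majorana fermion, coupled through $\mathcal O F_{\mu\nu}\tilde F^{\mu\nu}$ with $\mathcal O$ a pseudo-scalar. Assume that CP is conserved, and strengthen (i) by requiring that no $Z_2$-even state lies below $2m$. Then $\langle0|\mathcal O|\chi\chi\rangle=G(s)\,\bar v\,i\gamma_5u$, and the spin sum of $|\bar v\gamma_5u|^2$ is $2s$.

Take $M$ to be the spin-averaged forward amplitude. It is even under crossing and obeys Eq.~(\ref{disp}) with a positive measure. Equations (\ref{basic}) and (\ref{CS}) become
\[
\sv=\frac{s^2|G|^2}{4\pi},\qquad
\rho_2=\frac{\beta s|G|^2}{16\pi^2},\qquad
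2s(\im G)^2\le4\pi\rho\im M .
\]
Now set $A=\sqrt2\,mG$. In the halo $\sv=2m^2|A|^2/\pi$, as before. Because $s\ge4m^2$, Eq.~(\ref{CS}) holds and $\rho_2\ge4\beta|A|^2/32\pi^2$. The proof of Section 2 then applies unchanged, with $c_H$ replaced by $c_H/4$. For $s$-wave scattering, Eq.~(\ref{sigma}) is the unpolarized cross section. Table~\ref{tab} therefore holds for this candidate as well.

\subsection*{Lower bound on the stellar emissivity}

We set $T=1$ and neglect the plasma frequency, which is about 2 keV. We replace Bose factors by Boltzmann factors, which lowers the loss. Two processes are kept \cite{massive}.

Photon fusion follows by detailed balance from the width $g_\gamma^2x^3/64\pi$. Its contribution to $R$ is at least
\[
C(x)=\frac{x^6K_2(x)}{32\pi^2}.
\]

For the Primakoff process, a photon of energy $\omega$ converts into a scalar of momentum $k=\sqrt{\omega^2-x^2}$ at the rate
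\[
\Gamma=\frac{g_\gamma^2\kappa^2}{16\pi}\,\omega k^3J,\qquad
J=\int_{-1}^1\frac{(1-c^2)\,dc}{q^2(q^2+\kappa^2)},\qquad q^2=\omega^2+k^2-2\omega kc .
\]
Let $I=\int_{-1}^1(1-c^2)\,dc/q^2$. Up to a constant, this is the mean of $1/q^2$ over a sphere of radius $k$ in five dimensions, where $1/q^2$ is superharmonic. So $I$ decreases with $k$, and $I\ge I|_{k=\omega}=1/\omega^2$. The Cauchy--Schwarz inequality then gives
\[
J\ge\frac{I^2}{4/3+\kappa^2I}\ge\frac1{\omega^2(4\omega^2/3+\kappa^2)}.
\]

The energy loss is at least $\int\Gamma\,\omega^3e^{-\omega}d\omega/\pi^2$. With $\kappa^2=10$, its contribution to $R$ is at least
\[
P(x)=\frac{15}{8\pi^2}\int_x^\infty d\omega\,k^3e^{-\omega}\,\frac{\omega^2}{\omega^2+15/2},
\]
which decreases with $x$. The weight $k^3e^{-\omega}$ has integral $3x^2K_2(x)$. Under this weight the mean of $k^{-2}$ is $K_1/(3xK_2)\le1/6$. The last factor of the integrand is a convex decreasing function of $k^{-2}$, so Jensen's inequality gives
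\[
P(x)\ge\frac{45}{8\pi^2}\,x^2K_2(x)\,\frac{x^2+6}{x^2+27/2}.
\]
Tabulated values of $K_2$ give the following lower bounds.
\[
\begin{array}{c|cccc}
x&2&3&4&5\\ \hline
P&0.330&0.210&0.118&0.060\\
C&0.051&0.141&0.225&0.262
\end{array}
\]
The function $C$ increases for $x\le5$, where $(x^6K_2)'=x^5(4K_2-xK_1)>0$. On each interval we may therefore take $P$ at the right end and $C$ at the left end. On $[0,2]$, $[2,3]$, $[3,4]$ and $[4,5]$ this gives $R\ge0.330$, $0.261$, $0.259$ and $0.285$.

For $x\ge5$ we use $K_2(x)\ge\sqrt{\pi/2x}\,e^{-x}\big(1+\frac{15}{8x}\big)\ge3.85\,e^{-x}/x$. It gives $C\ge0.256\,(x/5)^5e^{5-x}$. Hence $R\ge w/4$ for all $x$.

\end{document}
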